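\documentclass[12pt]{article}

\usepackage[english]{babel}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title{An exact Dirac-type theorem for long tight paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dirac (1952) showed that a connected graph with at least $L$ vertices and minimum degree at least $\lfloor L/2\rfloor$ has a path on $L$ vertices. Ma, Hou and Gao (2020) obtained a hypergraph version for Berge paths. For tight paths, sharp results under a positive codegree condition have so far concerned spanning structures. We prove the analogue of Dirac's theorem for tight paths in every uniformity, with no upper bound on the order of the host: if $r\ge3$ and $L$ is large, then every tightly connected $r$-graph with $n\ge L$ vertices and minimum positive codegree at least
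$$\left\lfloor\frac{(r-1)L}{r}\right\rfloor-r+2$$
contains a tight path on $L$ vertices. This bound is best possible for every $n\ge L$. The main new tool is that the influences of the vertices on the longest path from a given root hardly change when the root moves. They therefore form local fractional vertex covers, even in arbitrarily sparse hypergraphs. As applications, we obtain exact conditions for tight Hamiltonian paths and for long squared paths in locally connected graphs.
\end{abstract}

\section{Introduction}

An \emph{$r$-graph} $H$ consists of a vertex set $V(H)$ and a family of $r$-subsets of $V(H)$, called edges. Our $r$-graphs are finite and have no isolated vertices. We write $g+x$ for $g\cup\{x\}$.

The Erd\H{o}s--Gallai Theorem~\cite{EG} says that a graph of average degree $d$ has a path with at least $d$ edges. Dirac~\cite{Dirac} showed that connectivity and a minimum degree condition give twice as much, however large the graph is.

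\begin{thm}[Dirac, 1952]\label{THM:Dirac}
Every connected graph with at least $L$ vertices and minimum degree at least $\lfloor L/2\rfloor$ contains a path on $L$ vertices.
\end{thm}

Both theorems have been extended to Berge paths, in which consecutive vertices only have to lie in distinct edges. For the first, see Gy\H{o}ri, Katona and Lemons~\cite{GKL}. For the second we have the following result; the corresponding problems on Berge cycles were treated by Kostochka, Luo and McCourt~\cite{KLM1,KLM2}.

\begin{thm}[Ma, Hou and Gao~\cite{MHG}]\label{THM:MHG}
Let $k>r\ge4$. Every connected $r$-graph with more than $2k+1$ vertices and minimum vertex degree greater than $\binom{k}{r-1}$ contains a Berge path of length $2k+1$.
\end{thm}

Tight paths are far more rigid. A \emph{tight path} is a sequence of distinct vertices in which every $r$ consecutive vertices form an edge. An $r$-graph is \emph{tightly connected} if any two edges are joined by a sequence of edges in which consecutive members share $r-1$ vertices. A set is \emph{supported} if it lies in an edge. The \emph{minimum positive codegree} $\delta^+(H)$, introduced in~\cite{BLP}, is the least number of edges containing a supported $(r-1)$-set. For $r=2$ these notions reduce to paths, connectivity and minimum degree.

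The Erd\H{o}s--Gallai Theorem for tight paths is a case of Kalai's conjecture. It was proved in 2026 by a permutation argument that Mubayi and Verstra\"ete attribute to GPT-6 Astra.

\begin{thm}[see Mubayi and Verstra\"ete~\cite{MV1}]\label{THM:Kalai}
If the supported $(r-1)$-sets of an $r$-graph lie on average in more than $t-1$ edges, then it contains a tight path with $t$ edges.
\end{thm}

Dirac-type work on tight paths and cycles has concentrated on Hamiltonicity, beginning with Katona and Kierstead~\cite{KK} and R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}. For the positive codegree, the problem was raised in~\cite{HM,ILMPS} and solved asymptotically by Mycroft and Z\'arate-Guer\'en~\cite{MZ}. The sharpest result is the following.

\begin{thm}[Letzter and Ranganathan~\cite{LR}]\label{THM:LR}
Let $r\ge3$ and let $n$ be large. Every $n$-vertex $r$-graph $H$ with $\delta^+(H)\ge(1-1/r)n-(r-3)$ contains a tight Hamiltonian cycle.
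\end{thm}

Theorem~\ref{THM:LR} requires the codegree to be a large fraction of $n$. When $n$ is much larger than $d=\delta^+(H)$, the best general bound that we know of is the greedy one: there is a tight path on $d+r-1$ vertices. Theorem~\ref{THM:Kalai} gives the same bound.

The construction that limits any improvement is also extremal for Theorem~\ref{THM:MHG}. Let $S_r(n,k)$ have vertex set $A\cup B$, where $|A|=k$ and $|B|=n-k$, and let its edges be all $r$-sets with at most one vertex in $B$. At most $\lceil L/r\rceil$ vertices of a tight path on $L$ vertices lie in $B$, and the following is immediate.

\begin{prop}\label{PROP:Ex}
Let $n>k\ge r-1$. Then $S_r(n,k)$ is tightly connected and $\delta^+(S_r(n,k))=k-r+2$. It has no tight path on $L\ge r$ vertices if $k<\lfloor(r-1)L/r\rfloor$.
\end{prop}

Our main result shows that this construction determines the threshold exactly.

\begin{thm}\label{THM:Main}
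For every $r\ge3$ there is $L_0$ such that the following holds for all $n\ge L\ge L_0$. If $H$ is a tightly connected $n$-vertex $r$-graph with
$$\delta^+(H)\ge\left\lfloor\frac{(r-1)L}{r}\right\rfloor-r+2,$$
then $H$ contains a tight path on $L$ vertices.
\end{thm}

\noindent{\bf Remarks:} (1) By Proposition~\ref{PROP:Ex}, the bound cannot be lowered for any $n\ge L$. For $r=2$ the statement is Theorem~\ref{THM:Dirac}.

(2) Equivalently, for large $k$, a tightly connected $n$-vertex $r$-graph with $\delta^+\ge k-r+2$ has a tight path on $\min\{n,\,k+\lfloor k/(r-1)\rfloor+1\}$ vertices.

(3) Ordinary connectivity is not enough. Many copies of the complete $r$-graph on $d+r-1$ vertices, sharing one common vertex, have $\delta^+=d$ and no tight path longer than a single copy.

\medskip
Here are two applications. The first is close to Theorem~\ref{THM:LR}; its point is the exact value for paths, for every residue of $n$ modulo $r$.

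\begin{thm}\label{THM:App}
(a) Let $r\ge3$ and let $n$ be large. Every $n$-vertex $r$-graph $H$ with $\delta^+(H)\ge\lfloor(r-1)n/r\rfloor-r+2$ has a tight Hamiltonian path.

(b) Let $k$ be large, and let $G$ be a connected $n$-vertex graph in which every neighborhood induces a connected graph of minimum degree at least $k-1$. Then $G$ contains the square of a path on $\min\{n,\lfloor3k/2\rfloor+1\}$ vertices.

Both results are best possible.
\end{thm}

Tight paths do not admit the rotations used for Theorems~\ref{THM:Dirac} and~\ref{THM:MHG}. In dense hypergraphs one uses regularity and connected matchings instead~\cite{Luczak,ABCM}, but our host may be arbitrarily sparse. We start from the argument of~\cite{MV1,MV2}. It gives each possible beginning $f$ of a path a weight function $m_f$ on the vertices, whose total weight is at most the order of a longest path. Our new ingredient is that $m_f$ hardly changes when $f$ moves. Hence one weight function is a fractional vertex cover of almost all edges near a typical root. This forces $H$ either to contain a large piece resembling $S_r(n,k)$ or to contain a small, almost closed subgraph. We then treat these two structures directly. The proof does not use Theorems~\ref{THM:Kalai} and~\ref{THM:LR}.

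Section 2 develops the weight functions. Theorems~\ref{THM:Main} and~\ref{THM:App} are proved in Sections 3 and 4, and Section 5 contains some open problems.

\section{Preliminaries and lemmas}

Fix $r\ge3$ and put $\rho=r/(r-1)\le3/2$. We work with sequences of $r$-graphs along which an integer $d$ tends to infinity, and we pass to subsequences freely. Asymptotic notation refers to this limit and is uniform over the vertices or sets occurring in a statement. We write \emph{whp} for ``with probability $1-o(1)$''. We often use the diagonal principle: an asymptotic statement that holds for each fixed value of a parameter also holds when the parameter tends to its limit slowly enough.

Let $H$ have vertex set $V$. For a supported set $g$ with $|g|<r$, let $N(g)$ be the set of \emph{neighbors} of $g$, that is, of vertices $x\notin g$ such that $g+x$ is supported. Note that $|N(g)|\ge\delta^+(H)$. A \emph{tuple} is an ordered supported $(r-1)$-set, and $\ell(f)$ is the largest order of a tight path starting with the tuple $f$. For $u:V\to\mathbb R$, put
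$$u(X)=\sum_{x\in X}u(x),\qquad \|u\|_*=\max_{|X|\ge d}\frac1{|X|}\sum_{x\in X}|u(x)|.$$
This is a norm, and the maximum is attained with $|X|=d$.

Let $\Omega$ be the set of ordered edges. For $e=(v_1,\dots,v_r)\in\Omega$, let
$$f_i(e)=(v_{i+1},\dots,v_r,v_1,\dots,v_{i-1}),$$
with indices modulo $r$. In Lemmas~\ref{LEM:inf}--\ref{LEM:cover} we assume that $\delta^+(H)\ge d$ and that all tight paths of $H$ have $O(d)$ vertices. Parts (a) and (b) of the first lemma are a form of the argument in~\cite[Section 2]{MV2} and of the path case of~\cite{MV1}.

\begin{lem}\label{LEM:inf}
There are functions $m_f:V\to[0,r]$, one for each tuple $f$, with the following properties. For $e=(v_1,\dots,v_r)\in\Omega$, write $\psi_i(e)=m_{f_i(e)}(v_i)$.

(a) $m_f(V)\le\ell(f)+o(d)$ for every $f$.

(b) $\psi_1(e)+\dots+\psi_r(e)\ge r$ for every $e\in\Omega$.

(c) If $e$ is uniform in $\Omega$, then $\E\|m_{f_i(e)}-m_{f_j(e)}\|_*=O(d^{-1/5})$ for all $i,j$.
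\end{lem}

\begin{proof}
For $S\subseteq V$, let $F_f(S)$ be the largest $t$ such that $fx_1\dots x_t$ is a tight path for some $x_1,\dots,x_t\in S$. This function is increasing and does not depend on which vertices of $f$ are in $S$. Let $S_p$ contain each vertex independently with probability $p$. With $\eta=d^{-1/20}$, define
$$I_f(x,p)=\E[F_f(S_p+x)-F_f(S_p\setminus\{x\})],\qquad
\tilde m_f(x)=\frac1{1-2\eta}\int_\eta^{1-\eta}I_f(x,p)\,dp.$$
We take $m_f=\min\{\tilde m_f,r\}$. This truncation preserves (a), (b) and (c), so it suffices to prove them for $\tilde m_f$.

By the Margulis--Russo formula, $\sum_xI_f(x,p)$ is the derivative of $\E F_f(S_p)$. This gives (a).

Fix $e$, and abbreviate $F_i=F_{f_i(e)}$ and $I_i=I_{f_i(e)}$. Let $S\subseteq V\setminus e$. A tight path that starts with $f_{i+1}(e)$ and continues in $S$ can be preceded by $v_{i+1}$. The resulting path starts with $f_i(e)$ and continues with $v_i$. Hence
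\begin{equation}\label{EQ:step}
\Delta_i(S):=F_i(S+v_i)-F_i(S)\ge1+F_{i+1}(S)-F_i(S).
\end{equation}
Summing over $i$, we get $\Delta(S):=\sum_i\Delta_i(S)\ge r$. Since $\E\Delta(S_p\setminus e)=\sum_iI_i(v_i,p)$, this proves (b).

For (c), let $i\ne j$ and $g=F_i-F_j$. Let $S\subseteq V$ and $S'=S\setminus e$. Applying (\ref{EQ:step}) along the cyclic interval from $j$ to $i$ gives
$$F_i(S)\le F_i(S')+\Delta_i(S')\le F_j(S')+\Delta(S')\le F_j(S)+\Delta(S').$$
Thus $|g(S)|\le\Delta(S\setminus e)$. We also have $|g|=O(d)$. Take a set $X$ of $d$ vertices, signs $\epsilon_x$ for $x\in X$, and $p\in[\eta,1-\eta]$. Put
$$\xi=\sum_{x\in X}\epsilon_x\frac{\one_{x\in S_p}-p}{p(1-p)}.$$
Then $\E\xi^4=O(d^2\eta^{-4})$. By H\"older's inequality,
\begin{align*}
\sum_{x\in X}\epsilon_x\big(I_i(x,p)-I_j(x,p)\big)&=\E[g(S_p)\xi]\le(\E|g(S_p)|^{4/3})^{3/4}(\E\xi^4)^{1/4}\\
&=O(d^{3/4}\eta^{-1})\big(\E\Delta(S_p\setminus e)\big)^{3/4}.
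\end{align*}
As $\Delta\ge1$, we may drop the last exponent $3/4$. Integrating over $p$, we obtain
$$\|\tilde m_{f_i(e)}-\tilde m_{f_j(e)}\|_*=O(d^{-1/5})\sum_h\tilde m_{f_h(e)}(v_h).$$
Now let $e$ be uniform. Given $f_h(e)$, the vertex $v_h$ is uniform in a set of size at least $d$. So by (a) the last sum has expectation $O(1)$.
\end{proof}

A \emph{move at position $i$} replaces the $i$th vertex of $e\in\Omega$ by a uniformly random vertex of $N(f_i(e))$. A \emph{cautious move} does the same if $|N(f_i(e))|\le D:=d^{21/20}$, and otherwise does nothing. Both kinds of moves preserve the uniform distribution on $\Omega$, and both leave $f_i(e)$ unchanged. So if $e'$ is obtained from a uniform $e$ by $t\ge1$ moves of either kind at prescribed positions, then Lemma~\ref{LEM:inf}(c) gives
\begin{equation}\label{EQ:drift}
\E\|m_{f_i(e)}-m_{f_j(e')}\|_*=O(td^{-1/5})\quad\text{for all }i,j.
\end{equation}

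This estimate allows $o(d)$ exceptional vertices, so it says nothing about the vertices of $e$ themselves. The next lemma deals with them.

\begin{lem}\label{LEM:trans}
Let $i\ne j$, and let $e'$ be obtained from a uniform $e\in\Omega$ by a cautious move at position $j$. Then $\E|\psi_i(e')-\psi_i(e)|=o(1)$.
\end{lem}

\begin{proof}
We use the counting measure on $\Omega$. Let $P_h$ be the transition operator of a move at position $h$; it is an orthogonal projection. Put $R=P_iP_jP_i$ and $T=\lceil d^{1/10}\rceil$.

Partition $\Omega$ into classes $J$ according to $f_j$, and let $v_J$ be the common $i$th vertex of the members of $J$. Define $\kappa_J(e)=m_{f_i(e)}(v_J)$ if $e$ agrees with the members of $J$ outside positions $i$ and $j$, and $\kappa_J(e)=0$ otherwise. Then $\kappa_J=\psi_i$ on $J$, so it suffices to show that
\begin{equation}\label{EQ:goal}
\sum_{|J|\le D}\|\one_J(I-P_j)\kappa_J\|_1=o(|\Omega|).
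\end{equation}

Let $e^*$ be obtained from $e=(v_1,\dots,v_r)\in J$ by the $3T$ moves described by $R^T$. Then $R^T\kappa_J(e)=\E\, m_{f_i(e^*)}(v_i)$. The first of these moves is at position $i$. So for uniform $e$, given $f_i(e)$, the vertex $v_i$ is uniform in $N(f_i(e))$ and independent of $e^*$. By (\ref{EQ:drift}),
$$\sum_J\|\one_J(\kappa_J-R^T\kappa_J)\|_1\le|\Omega|\,\E\|m_{f_i(e)}-m_{f_i(e^*)}\|_*=o(|\Omega|).$$
Since $P_j$ averages within classes, we may therefore replace $\kappa_J$ by $R^T\kappa_J$ in (\ref{EQ:goal}).

Put $W=(I-P_j)R^T$ and let $\|\cdot\|_{HS}$ be the Hilbert--Schmidt norm. Two applications of the Cauchy--Schwarz inequality give
\begin{equation}\label{EQ:HS}
\sum_{|J|\le D}\|\one_JW\kappa_J\|_1\le\sqrt D\sum_J\|\one_JW\|_{HS}\|\kappa_J\|_2
\le\sqrt D\,\|W\|_{HS}\Big(\sum_J\|\kappa_J\|_2^2\Big)^{1/2}.
\end{equation}
For a given $e$, the classes $J$ with $\kappa_J(e)\ne0$ have distinct vertices $v_J$. Hence $\sum_J\|\kappa_J\|_2^2=O(d|\Omega|)$ by Lemma~\ref{LEM:inf}(a). The eigenvalues $\lambda$ of $R$ lie in $[0,1]$ and satisfy $\lambda^{2T}(1-\lambda)\le\lambda/(2T)$. Therefore
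$$\|W\|_{HS}^2=\operatorname{tr}(R^{2T}-R^{2T+1})\le\frac{\operatorname{tr}(P_iP_j)}{2T}
=\frac1{2T}\sum_{e\in\Omega}\frac1{|N(f_i(e))|\,|N(f_j(e))|}\le\frac{|\Omega|}{2Td^2}.$$
So (\ref{EQ:HS}) is $O\big(|\Omega|\sqrt{D/(Td)}\big)=o(|\Omega|)$.
\end{proof}

Let $w:V\to[0,\infty)$, and let $*$ be a dummy symbol with $w(*)=0$. We say that $w$ \emph{$\eta$-covers} a vertex $b$ if there are random $x_1,\dots,x_{r-1}\in V+*$ such that
\begin{itemize}
\item[(i)] given $x_1,\dots,x_{j-1}$, each vertex equals $x_j$ with probability at most $1/d$;
\item[(ii)] $\{b,x_1,\dots,x_{r-1}\}$ is an edge whenever no $x_j$ is $*$;
\item[(iii)] $w(b)+\sum_jw(x_j)\ge r-\eta$ with probability at least $1-\eta$.
\end{itemize}
We say \emph{covers} when $\eta=o(1)$, with the same $\eta$ for all vertices concerned. Observe that if $\theta\in[0,1)$ is bounded away from $1$, then
\begin{equation}\label{EQ:norm}
w^\theta:=\frac{\max\{w-\theta,0\}}{1-\theta}\quad\text{covers every vertex that $w$ covers.}
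\end{equation}

The \emph{walk} from $e_0\in\Omega$ is the sequence $e_0,e_1,\dots$ obtained by moves at independent, uniformly random positions. Let $b_t$ be the vertex chosen at step $t$.

\begin{lem}\label{LEM:cover}
Let $e_0$ be uniform in $\Omega$, let $m=m_{f_r(e_0)}$, and fix $t\ge1$. Then whp $m$ covers $b_t$. Moreover, whp $m(b_t)$ differs by $o(1)$ from a random variable distributed as $\psi_r(e_0)$.
\end{lem}

\begin{proof}
Condition on the positions of the $t$ moves, and let $i$ be the last of them. Write $X\approx Y$ if $\E|X-Y|=o(1)$. Given the past, $b_t$ is uniform in a set of size at least $d$. So (\ref{EQ:drift}) gives $m(b_t)\approx\psi_i(e_t)$. By cyclic symmetry, $\psi_i(e_t)$ is distributed as $\psi_r(e_0)$.

Starting from $e_t$, make one cautious move at each position $j\ne i$ in turn, and let $e'$ be the final edge. Let $x_j$ be the vertex chosen at position $j$, or $*$ if that move does nothing. Given $e_0,\dots,e_t$, these variables satisfy (i) and (ii) with $b=b_t$.

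Immediately after the move at $j$ we have $\psi_j\approx m(x_j)$. On the event $x_j\ne*$ this follows from (\ref{EQ:drift}) as above. The event $x_j=*$ contributes $O(d/D)=o(1)$ to $\E\psi_j$, by Lemma~\ref{LEM:inf}(a). By Lemma~\ref{LEM:trans}, moves at other positions preserve these approximations. Hence
$$m(b_t)+\sum_{j\ne i}m(x_j)\approx\sum_{h=1}^r\psi_h(e')\ge r.$$
By Markov's inequality, whp the history $e_0,\dots,e_t$ is such that (iii) holds with $\eta=o(1)$.
\end{proof}

A vertex $x\notin A$ is \emph{full to $A$} if it forms an edge with all but $o(d^{r-1})$ of the $(r-1)$-subsets of $A$. The first part of the next lemma is the usual averaging argument for fractional covers under a positive codegree condition; compare~\cite{MZ}.

\begin{lem}\label{LEM:LP}
Suppose that $w$ covers all vertices of a set $C$, and that $w(b)=o(1)$ for some $b\in C$. Then $w(V)\ge\rho d-o(d)$. If also $w(V)\le\rho d+o(d)$, then there is a set $A$ of size $d+o(d)$ such that all but $o(d)$ vertices of $C\setminus A$ are full to $A$.
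\end{lem}

\begin{proof}
Take $x_1,\dots,x_{r-1}$ for $b$. Put $Y=\sum_jw(x_j)$ and $\mu_j=\E[w(x_j)\mid x_1,\dots,x_{j-1}]$. Then $Y\ge r-o(1)$ whp and $\mu_j\le w(V)/d$. So $r-o(1)\le\E Y\le(r-1)w(V)/d$, which is the first assertion.

Suppose that $w(V)\le\rho d+o(d)$. Then these inequalities force $\E|Y-r|=o(1)$ and $\E|\mu_j-\rho|=o(1)$ for each $j$. So the martingale with increments $w(x_j)-\mu_j$ has final value $o(1)$ in $L^1$. Conditional expectation is a contraction in $L^1$, so the same holds for each increment. Thus, for a suitable $\eta=o(1)$, whp every $x_j$ lies in
$$A=\{x\in V:|w(x)-\rho|\le\eta\}.$$
By (i) and (ii), $b$ forms an edge with at least $(1-o(1))d^{r-1}$ sequences in $A^{r-1}$. On the other hand, $|A|\le w(V)/(\rho-\eta)\le d+o(d)$. Hence $|A|=d+o(d)$ and $b$ is full to $A$.

It follows that $w(V\setminus A)=o(d)$, so all but $o(d)$ vertices of $C\setminus A$ have weight $o(1)$. The argument above applies to each of them, after increasing $\eta=o(1)$ if necessary.
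\end{proof}

\begin{lem}\label{LEM:dense}
Fix $\gamma,\delta>0$, and let $H$ have $n$ vertices and $\delta^+(H)\ge d\ge(1/2+\gamma)n$. Then all but $o(d^{r-1})$ tuples $f$ satisfy one of the following.

(a) $\ell(f)\ge(1-\delta)n$.

(b) Some $w$ with $w(V)\le\ell(f)+o(d)$ covers all but $o(d)$ vertices and vanishes on one of the covered vertices.

Consequently, $\ell(f)\ge\min\{n,\rho d\}-o(d)$ for all but $o(d^{r-1})$ tuples $f$.
\end{lem}

\begin{proof}
Any two supported sets of size less than $r$ have at least $2\gamma n$ common neighbors. Fix $e_0\in\Omega$ and $b\in V$. With probability bounded away from $0$, the first $r$ moves of the walk are at positions $1,\dots,r$ in this order, and $b_j\in N(\{b,b_1,\dots,b_{j-1}\})$ for every $j<r$. Given this, $b_r=b$ with probability at least $1/n$. So $\Prob(b_r=b\mid e_0)$ is at least a positive constant times $1/n$.

Now let $e_0$ be uniform. By Lemma~\ref{LEM:cover}, whp $m_{f_r(e_0)}$ covers all but $o(d)$ vertices. Every tuple equals $f_r(e_0)$ with probability at least $d/n^r$. Hence, for all but $o(d^{r-1})$ tuples $f$, the function $m=m_f$ covers a set $C$ of $n-o(d)$ vertices.

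Suppose that (a) fails for such an $f$. Then $m(V)\le(1-\delta+o(1))|C|$, so $\theta=\min_{x\in C}m(x)$ is at most $1-\delta+o(1)$. By (\ref{EQ:norm}), $w=m^\theta$ covers $C$. It vanishes somewhere on $C$, and
$$w(V)\le\frac{m(V)-\theta|C|}{1-\theta}\le m(V).$$
This proves (b). The last assertion follows from Lemma~\ref{LEM:LP}, on letting $\delta\to0$ slowly.
\end{proof}

We also need a standard cleaning lemma.

\begin{lem}\label{LEM:clean}
Let $|U|=O(d)$ and let $\cB$ be a family of $o(d^r)$ $r$-subsets of $U$. There is a family $\cG$ of subsets of $U$ that contains $\emptyset$, is closed under taking subsets and is disjoint from $\cB$, such that every $g\in\cG$ with $|g|<r$ satisfies $g+x\in\cG$ for all but $o(d)$ vertices $x\in U$.
\end{lem}

\begin{proof}
Let $\eta\to0$ slowly. Call the members of $\cB$ bad. For $j=r-1,\dots,0$, call a $j$-set bad if it lies in at least $\eta d$ bad $(j+1)$-sets. By double counting there are $o(d^j)$ bad $j$-sets, so $\emptyset$ is not bad. Let $\cG$ consist of the sets with no bad subset. If $g\in\cG$ and $g+x\notin\cG$, then $h+x$ is bad for some $h\subseteq g$. This happens for at most $2^r\eta d$ vertices $x$.
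\end{proof}

\section{The Proof of Theorem~\ref{THM:Main}}

Suppose that there is a sequence of counterexamples $H$ with $L\to\infty$. Put
$$k=\left\lfloor\frac{(r-1)L}r\right\rfloor=L-\left\lceil\frac Lr\right\rceil,\qquad d=k-r+2.$$
Then $\delta^+(H)\ge d$ and $n\ge L=\rho d+O(1)$, and $\ell(f)<L$ for every tuple $f$.

Call $H$ \emph{extremal} if there are disjoint sets $A$ and $B$ with $|A|=d+o(d)$ and $|B|=d/(r-1)+o(d)$ such that every vertex of $B$ is full to $A$, and one of the following holds:
\begin{itemize}
\item[(E1)] $n=|A|+|B|+o(d)$;
\item[(E2)] for some fixed $\varepsilon>0$, at least $\varepsilon d$ vertices outside $A\cup B$ are full to $A$.
\end{itemize}
In Sections 3.1--3.3 we show that $H$ is extremal along some subsequence; until then we assume that it is not. In Section 3.4 we find a tight path on $L$ vertices in the extremal case.

\subsection{A small closed subgraph}

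\begin{lem}\label{LEM:trap}
There are $e_0\in\Omega$ and a set $U_0$ with $|U_0|\le\rho d+o(d)$ such that, for every fixed $t$, the walk from $e_0$ whp satisfies $e_t\subseteq U_0$.
\end{lem}

\begin{proof}
We may assume that the distribution of $\psi_r(e)$, for uniform $e$, converges weakly. Let $\theta\ge0$ be the least point of the support of the limit.

Fix $\delta>0$ and $T$, and apply Lemma~\ref{LEM:cover}. For uniform $e_0$, whp $m=m_{f_r(e_0)}$ covers $b_1,\dots,b_T$ and gives each of them weight at least $\theta-\delta$. Also $m(b_1)\le\theta+\delta$ with probability bounded away from $0$. Apply Markov's inequality to the conditional probabilities given $e_0$, and let $\delta\to0$ and $T\to\infty$ slowly. We obtain a fixed $e_0$, a function $m$ with $m(V)\le\rho d+o(d)$, a set $C$ covered by $m$, and a number $\theta'=\theta-o(1)$ such that
\begin{itemize}
\item some $b\in C$ has $m(b)\le\theta+o(1)$;
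\item for every fixed $t$, the walk from $e_0$ whp has $b_t\in C$ and $m(b_t)\ge\theta'$.
\end{itemize}
It suffices to find a set $U_0$ of the required size that whp contains $b_t$, because we can then add the vertices of $e_0$ to it.

\medskip\noindent\textbf{Case 1.} $\theta>0$.

Let $U_0=\{x:m(x)\ge\theta'\}$. If $\theta\ge1$, then $|U_0|\le m(V)/\theta'\le\rho d+o(d)$. If $\theta<1$, then (\ref{EQ:norm}) and Lemma~\ref{LEM:LP} give
$$\rho d-o(d)\le m^{\theta'}(V)\le\frac{\rho d+o(d)-\theta'|U_0|}{1-\theta'},$$
and again $|U_0|\le\rho d+o(d)$.

\medskip\noindent\textbf{Case 2.} $\theta=0$.

Lemma~\ref{LEM:LP} gives a set $A$ of size $d+o(d)$ and a set $B$ of vertices full to $A$ such that $|C\setminus(A\cup B)|=o(d)$. Since $b_t$ takes each value with probability at most $1/d$, whp it lies in $U_0=A\cup B$. Finally $|B|\le d/(r-1)+o(d)$, since otherwise a subsequence would be extremal with (E2).
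\end{proof}

\begin{lem}\label{LEM:closed}
There is a nonempty subgraph $K$ of $H$, with vertex set $U$ of size at most $\rho d+o(d)$, such that every $(r-1)$-set supported in $K$ lies in only $o(d)$ edges of $H$ that are not in $K$.
\end{lem}

\begin{proof}
Consider the walk of Lemma~\ref{LEM:trap}, and let $g_t$ be the $(r-1)$-set that is kept at step $t$. Put $p_T(f)=\sum_{t\le T}\Prob(g_t=f)$, and let $\cF_T$ be the family of $(r-1)$-sets $f\subseteq U_0$ with $p_T(f)\ge d^{1-r}/T$. These families increase with $T$. We may assume that $|\cF_T|/d^{r-1}$ tends to a limit $\varphi_T$ for every $T$. Let $\varphi=\sup_T\varphi_T<\infty$.

With probability $r^{-r}$ the first $r$ moves are at positions $1,\dots,r$ in this order. Given this, $g_r$ takes each value with probability $O(d^{1-r})$, and whp $g_r\subseteq U_0$. For $T\ge r$, the subsets of $U_0$ outside $\cF_T$ carry probability $O(1/T)$ in total. Hence $\varphi>0$.

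Fix $T$. We have
$$\sum_{f\in\cF_T}p_T(f)\frac{|N(f)\setminus U_0|}{|N(f)|}\le\sum_{t\le T}\Prob(b_t\notin U_0)=o(1).$$
So after deleting $o(d^{r-1})$ members of $\cF_T$, we get a family $\cF$ each of whose members has at most $2d$ neighbors, only $o(d)$ of them outside $U_0$.

Let $\cB$ be the family of edges inside $U_0$ that have one $(r-1)$-subset in $\cF$ and another outside $\cF$. Fix $\delta>0$. If an $(r-1)$-set $g$ lies in at least $\delta d$ members of $\cB$, then
$$p_{T+1}(g)\ge\delta d\cdot\frac{d^{1-r}}T\cdot\frac1{2d}\cdot\frac1r,$$
so $g\in\cF_{T'}$ for some $T'=T'(T,\delta)>T$. Counting each member of $\cB$ at a subset outside $\cF$, we obtain
$$|\cB|\le\delta d\,|U_0|^{r-1}+|U_0|\,|\cF_{T'}\setminus\cF|\le O(\delta+\varphi-\varphi_T)d^r+o(d^r).$$
Letting $\delta\to0$ and $T\to\infty$ slowly, we get $|\cB|=o(d^r)$ and $|\cF|=(\varphi+o(1))d^{r-1}$.

Apply Lemma~\ref{LEM:clean} to $U_0$ and $\cB$. Let $K$ consist of the edges of $H$ that belong to $\cG$ and contain a member of $\cF$. At least a constant times $d^r$ edges inside $U_0$ contain a member of $\cF$, and $\cG$ misses only $o(d^r)$ $r$-subsets of $U_0$. So $K$ is nonempty. As $K$ is disjoint from $\cB$, every $(r-1)$-set $f$ supported in $K$ belongs to $\cF\cap\cG$. Hence $f+x\in K$ for all but $o(d)$ vertices $x\in N(f)$.
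\end{proof}

\subsection{Leaving the closed subgraph}

Fix $K$ and $U$ as in Lemma~\ref{LEM:closed}. Then $\delta^+(K)\ge d-o(d)$ and $|U|\ge d-o(d)$.

\begin{lem}\label{LEM:leave}
$n=|U|+o(d)$.
\end{lem}

\begin{proof}
Let $x\notin U$ and let $g$ be supported in $K$. If $|g|=r-1$, say that $x$ is \emph{attached} to $g$ if $g+x$ is an edge of $H$. If $|g|<r-1$, say that $x$ is attached to $g$ if there are at least $d/20$ vertices $y\in U\setminus g$ such that $g+y$ is supported in $K$ and $x$ is attached to $g+y$. By Lemma~\ref{LEM:closed} and downward induction on $|g|$, only $o(d)$ vertices are attached to any given $g$.

Call $x\notin U$ \emph{free} if it is not attached to $\emptyset$. If the lemma fails, then along a subsequence there is a free vertex. A \emph{bridge} is a tight path on at most $4r$ vertices whose first $r-1$ vertices form a set supported in $K$ and whose last vertex is free.

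\begin{claim}\label{CL:bridge}
There is a bridge.
\end{claim}

Suppose not. Let $h$ be supported in $K$, with $|h|\le r-2$. All but $|U|-d+o(d)\le d/2+o(d)$ vertices of $H$ either are free or extend $h$ to a set supported in $K$. So we can greedily extend any tuple of $H$ in either direction, avoiding any $O(1)$ prescribed vertices, until one of two things happens. Either we add a free vertex within $r-1$ steps, and the extension \emph{escapes}; or we add $r-1$ vertices that form a set supported in $K$, and the extension \emph{lands}.

Call a tuple $f$ \emph{linked} if, for every set $W$ of at most $r$ vertices outside $f$, it has a backward extension that avoids $W$ and lands. Every tuple of $K$ is linked. We show that if $(v_1,\dots,v_r)$ is an ordered edge and $f=(v_1,\dots,v_{r-1})$ is linked, then so is $f'=(v_2,\dots,v_r)$.

Given $W$, take a backward extension $E_1$ of $f'$ avoiding $W$, and suppose that it escapes. Take a forward extension $E_2$ of $f'$ avoiding $E_1$ and $v_1$. If $E_2$ lands, then $E_1$, $f'$ and $E_2$ form a bridge. If $E_2$ escapes, take a landing backward extension $E_3$ of $f$ that avoids $v_r$ and $E_2$. Then $E_3$, $(v_1,\dots,v_r)$ and $E_2$ form a bridge. So $E_1$ lands, as required.

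Consider the ordered edges whose first $r-1$ vertices form a linked tuple. We have shown that this family is closed under cyclic shifts, and it is clearly closed under changing the last vertex. Since $H$ is tightly connected, the family contains an ordering of every edge. So some linked tuple ends with a free vertex. This gives a bridge and proves the claim.

\medskip
We extend the bridge at its free end to a tight path $P$ on $s=\lfloor1.9d-|U|\rfloor$ vertices. Note that $s\ge0.4d-o(d)$. We maintain the following condition. The path ends with $g,x,h$, where $x\notin U$ and $g,h$ are possibly empty sequences in $U$; the set $g\cup h$ is supported in $K$ and has at most $r-2$ vertices; and $x$ is not attached to $g\cup h$. Initially $x$ is the free vertex and $g,h$ are empty.

We append an unused neighbor $y$ of the last $r-1$ vertices, of one of two kinds:
\begin{itemize}
\item $y\notin U$, and $y$ is not attached to $h$. Then $(g,x,h)$ becomes $(h,y,\emptyset)$.
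\item $y\in U$, the set $(g\cup h)+y$ is supported in $K$, and $x$ is not attached to it. Then $y$ is added to $h$.
\end{itemize}
The second kind cannot occur when $|g\cup h|=r-2$, because then $(g\cup h)+y+x$ would be the last edge of the path. So the condition is maintained. The number of forbidden vertices is at most
$$s+(|U|-d)+d/20+o(d)<d,$$
so a suitable $y$ always exists.

After the bridge, any two successive runs of vertices of $U$, separated by one vertex outside $U$, have total length at most $r-2$. Hence $Z=V(P)\cap U$ has size $z\le(1-2/r)s+O(1)$.

The $r$-graph $K-Z$ has $|U|-z$ vertices and minimum positive codegree at least $d-z-o(d)$. Since $2(d-z)-(|U|-z)\ge d/10$, Lemma~\ref{LEM:dense} applies to it. The reverse of $P$ can be extended by a tuple of $K-Z$ in at least $(d-z-o(d))^{r-1}$ ways. So $H$ has a tight path on at least
$$s+\min\{|U|-z,\ \rho(d-z)\}-o(d)$$
vertices. But
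\begin{align*}
s+|U|-z&\ge|U|+\frac{2s}r-O(1)\ge\Big(1+\frac{1.8}r\Big)d-o(d),\\
s+\rho(d-z)&\ge\rho d+\frac s{r-1}-O(1).
\end{align*}
As $1.8/r>1/(r-1)$ for $r\ge3$, both expressions exceed $L$ by at least a constant times $d$. This is a contradiction.
\end{proof}

\subsection{The dense case}

We now know that $n=\rho d+o(d)$. In particular, any two supported sets of size less than $r$ have at least $(1/3-o(1))n$ common neighbors. We use the absorbing method of~\cite{RRS}.

Fix $0<\gamma\le1/20$. Starting from any tuple, build a tight path $Q$ by repeatedly appending a uniformly random unused neighbor of the last $r-1$ vertices. Stop after $\lfloor\gamma n/(2r)\rfloor$ blocks of $2r-1$ new vertices, so that $Q$ has at most $\gamma n$ vertices. Let $x$ be a vertex and $f$ a tuple. A block $y_1\dots y_{r-1}uz_1\dots z_{r-1}$ \emph{absorbs} $(x,f)$ if $u\in N(f)$ and $y_1\dots y_{r-1}xz_1\dots z_{r-1}$ is a tight path.

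The next block absorbs $(x,f)$ provided that each of its vertices lies in one further neighborhood:
$$y_i\in N(\{x,y_1,\dots,y_{i-1}\}),\quad u\in N(f),\quad z_i\in N(\{y_{i+1},\dots,y_{r-1},x,z_1,\dots,z_{i-1}\}).$$
At each step there are at least $n/4$ such choices. So, given the past, the block absorbs $(x,f)$ with probability at least $4^{1-2r}$. By the Chernoff bound and a union bound, we can fix $Q$ so that every pair $(x,f)$ is absorbed by at least $\delta n$ blocks, where $\delta=4^{1-2r}\gamma/(5r)$.

Apply Lemma~\ref{LEM:dense} to $G=H-V(Q)$, with $d'=d-\lceil\gamma n\rceil$ in place of $d$. At least $(d')^{r-1}$ tuples of $G$ extend $Q$, so one of them satisfies (a) or (b) of that lemma.

Suppose that it satisfies (a). Then $Q$ extends to a tight path missing at most $\delta n$ vertices. Let $x$ be a missing vertex and let $f$ be the last tuple of the path. Choose a block, not used before, that absorbs $(x,f)$. Replace its middle vertex $u$ by $x$, and append $u$ to the path. Repeating this, we reach a tight path on $n\ge L$ vertices, a contradiction.

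So (b) holds for every fixed $\gamma$. Let $\gamma\to0$ slowly; then $d'=d-o(d)$. We obtain a function $w$ of total weight at most $\rho d+o(d)$ that covers, with parameter $d'$, all but $o(d)$ vertices of $H$ and vanishes on one of them. By Lemma~\ref{LEM:LP}, there is a set $A$ of size $d+o(d)$ to which all but $o(d)$ of the other vertices are full. Thus $H$ is extremal with (E1), contrary to our assumption.

\subsection{The extremal case}

Let $H$ be extremal. Apply Lemma~\ref{LEM:clean} to $A\cup B$ and the family of non-edges with $r-1$ vertices in $A$ and one in $B$. Call the members of $\cG$ \emph{regular}, and discard from $A$ and $B$ the $o(d)$ vertices that are not regular. Every regular $r$-set with exactly one vertex in $B$ is an edge.

Put $c=(3r)^{-r}$. Call a vertex \emph{$A$-like} if it forms an edge with at least $cd^{r-1}$ sequences in $B\times A^{r-2}$. Call it \emph{$B$-like} if it forms an edge with at least $cd^{r-1}$ sequences in $A^{r-1}$. The vertices of $A$ are $A$-like, and the vertices full to $A$ are $B$-like. Under (E1), every supported set of size less than $r$ has at least $d/3$ neighbors in $A$, so every vertex is $B$-like.

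If there are at least $k$ $A$-like vertices, let $A^*$ consist of $k$ of them, including as many vertices of $A$ as possible. Otherwise let $A^*$ consist of all of them. Put $t=k-|A^*|\ge0$. Then $t=o(d)$ and $|A^*\triangle A|=o(d)$.

\begin{claim}\label{CL:gain}
There is a tight path $Q$ on $o(d)$ vertices that starts with a regular $(r-1)$-subset of $A$ and has $\alpha$ vertices in $A^*$ and $\beta$ vertices outside $A^*$, where $(r-1)\beta-\alpha\ge rt$.
\end{claim}

If $t=0$, take a regular $(r-1)$-subset of $A\cap A^*$ followed by a suitable vertex of $B\setminus A^*$. So let $t\ge1$, in which case $A\subseteq A^*$. Start with a regular $(r-1)$-subset of $A$. We only append vertices of $A$ and vertices outside $A^*$. Let $h$ be the final run of vertices of $A$ on the current path; we keep $h$ regular. We will see that the path never has more than $2r^2t$ vertices.

Suppose that $|h|\le r-2$. If the last $r-1$ vertices have at least $d/2$ neighbors in $A$, append an unused one that keeps $h$ regular. Otherwise they have at least $d/2-o(d)$ neighbors outside $A^*$, and we append an unused one of these.

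Suppose that $|h|=r-1$. There are at least $d^{r-1}/r$ ways to append unused vertices $b\in B\setminus A^*$ and $a_1,\dots,a_{r-2}\in A$ so that all new edges are regular. Each resulting set $\{b,a_1,\dots,a_{r-2}\}$ has at least
$$d-\big(|A^*|-(r-2)\big)=t$$
neighbors outside $A^*$. No vertex outside $A^*$ is $A$-like. So, of the at least $td^{r-1}/r$ pairs formed by such a sequence and such a neighbor $x$, at most $2r^2t\cdot cd^{r-1}<td^{r-1}/r$ have $x$ on the current path. We can therefore append $b,a_1,\dots,a_{r-2},x$ with $x\notin A^*$ unused.

Call each of these steps that ends with a vertex outside $A^*$ the end of a round, and count the initial $r-1$ vertices in the first round. A round adds at most $2r-1$ vertices and increases $(r-1)\beta-\alpha$ by at least $1$. We stop after $rt$ rounds, when the path has at most $2r^2t$ vertices. This proves the claim.

\medskip
Reverse $Q$, so that it ends with a regular $(r-1)$-subset of $A$. We will append $M=L-\alpha-\beta$ further vertices, in positions $1,\dots,M$. Call a position a \emph{$B$-position} if it is congruent to $1$ modulo $r$, and an \emph{$A$-position} otherwise. Claim~\ref{CL:gain} gives $\alpha+\beta\le r(\beta-t)$. So the number of $A$-positions is
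$$M-\left\lceil\frac Mr\right\rceil\le L-\alpha-\beta-\left(\left\lceil\frac Lr\right\rceil-\beta+t\right)=k-t-\alpha=|A^*\setminus V(Q)|.$$
Choose a set $X\subseteq A^*\setminus V(Q)$ with one vertex for each $A$-position. Next choose a set $Y$ of $\lceil M/r\rceil$ $B$-like vertices outside $X\cup V(Q)$, including as many vertices of $B$ as possible. Under (E1) this is possible because $n\ge L$ and all vertices are $B$-like. Under (E2) it is possible because $X\cup V(Q)$ has only $o(d)$ vertices outside $A$. We have $|X\triangle A|=o(d)$ and $|Y\triangle B|=o(d)$.

We fill the positions in order, using $X\cap A$ for the $A$-positions and $Y\cap B$ for the $B$-positions, so that all new edges are regular. At each step all but $o(d)$ unused vertices of the correct set are available. Fix a small $\gamma>0$, and fill the first $\lfloor\gamma d\rfloor$ blocks of $3r$ positions by choosing uniformly among the available vertices.

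Say that $x\in Y$ \emph{fits} a block if replacing the $(r+1)$th vertex of the block by $x$ turns the $r$ edges through that position into edges of $H$. Define the same for $x\in X$, using the $(r+2)$th vertex. Let $y_1,\dots,y_{r-1}$ precede the replaced vertex and let $z_1,\dots,z_{r-1}$ follow it. Both sequences lie in the same product $\Pi$, which is $A^{r-1}$ for $x\in Y$ and $A^{r-2}\times B$ for $x\in X$. The set $\Pi_x\subseteq\Pi$ of sequences forming an edge with $x$ has density at least $c/2$, and $x$ fits if
$$(z_1,\dots,z_i,y_{i+1},\dots,y_{r-1})\in\Pi_x\quad\text{for all }0\le i\le r-1.$$
By $r-1$ applications of the Cauchy--Schwarz inequality, this holds for at least a fraction $c'=(c/2)^{2^{r-1}}$ of the pairs $(y,z)\in\Pi^2$.

Given the past, all but a fraction $O(\gamma)+o(1)$ of the sequences in $(B\times A^{r-1})^3$ are possible values of the next block. Each of them is at least as likely as under the uniform distribution. So if $\gamma$ is small enough, then $x$ fits the next block with probability at least $c'/2$. By the Chernoff bound, we can fill these blocks so that every $x\in X\cup Y$ fits at least $c'\gamma d/4$ of them.

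Continue greedily until only $o(d)$ positions remain. To fill the next position, take an unused vertex $x$ from $X$ or $Y$, according to the type of the position. Consider the blocks that $x$ fits, and in each of them the vertex $u$ that $x$ would replace. Only $o(d)$ of these blocks have been altered before, and only $o(d)$ of the vertices $u$ fail to form a regular set with the last $r-1$ vertices of the path. Choose any other block, replace $u$ by $x$, and append $u$. In this way we fill all $M$ positions and obtain a tight path on $L$ vertices. This contradiction proves Theorem~\ref{THM:Main}. \qed

\section{Applications}

\begin{proof}[Proof of Theorem~\ref{THM:App}]
(a) By Theorem~\ref{THM:Main} with $L=n$, it suffices to show that $H$ is tightly connected. Take edges $\{u_1,\dots,u_r\}$ and $\{v_1,\dots,v_r\}$. Since $\delta^+(H)>n/2$, we can choose $x_1,\dots,x_{r-1}$ in turn so that
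$$\{x_1,\dots,x_i,u_{i+1},\dots,u_r\}\quad\text{and}\quad\{x_1,\dots,x_i,v_{i+1},\dots,v_r\}$$
are edges for every $i<r$. These edges join the two given ones. Proposition~\ref{PROP:Ex} shows that the bound is sharp.

(b) Let $H$ be the $3$-graph of triangles of $G$. Then $V(H)=V(G)$ and $\delta^+(H)\ge k-1$. Any two triangles through a vertex are tightly connected, because the neighborhood of that vertex is connected. Since $G$ is connected and each of its edges lies in a triangle, $H$ is tightly connected. Apply Theorem~\ref{THM:Main} with $L=\min\{n,\lfloor3k/2\rfloor+1\}$. A tight path in $H$ gives the square of a path in $G$. The join of $K_k$ with an independent set has $S_3(n,k)$ as its $3$-graph of triangles, so the bound is sharp.
\end{proof}

\section{Remarks}

We have determined the positive codegree threshold for a tight path on $L$ vertices in tightly connected $r$-graphs of every order, provided that $L$ is large in terms of $r$. Our proof gives no explicit value of $L_0$, and we do not know whether Theorem~\ref{THM:Main} holds for all $L\ge r$.

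Dirac's theorem on long cycles has no analogue of this kind. For $r\ge3$, Janzer~\cite{Janzer} constructed $n$-vertex $r$-graphs without tight cycles in which the number of edges is of order at least $n^{r-1}\log n/\log\log n$. Such $r$-graphs contain tightly connected subgraphs with arbitrarily large minimum positive codegree.

Finally, one can ask the same question for $\ell$-paths, whose consecutive edges share $\ell$ vertices. When $r-\ell$ divides $r$, Theorem~\ref{THM:Main} and $S_r(n,k)$ determine the threshold in tightly connected $r$-graphs up to an additive constant. In the other cases, the results of~\cite{LR,MZ} suggest that $r/(r-1)$ should be replaced by $a/(a-1)$, where $a=(r-\ell)\lfloor r/(r-\ell)\rfloor$. We leave this open.

\end{document}
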